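\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\newcommand{\U}{\mathbb{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sphere}{\widehat{\C}}
\newcommand{\tphi}{T_\phi}
\newcommand{\tpsi}{T_\psi}
\newcommand{\phiu}{\phi(\U)}
\newcommand{\psiu}{\psi(\U)}

\begin{document}

\title[Intertwining and the Green function]
{Intertwining relations for analytic Toeplitz operators and the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bourdon and Shapiro proved that if $XT_\varphi=T_\psi X$ for a nonzero
bounded operator $X$ on the Hardy space $H^2$, where $\varphi$ and $\psi$ are
bounded analytic functions and $\psi$ is nonconstant, then each value of $\psi$
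omitted by $\varphi$ is capacitarily isolated in the boundary of the image of
$\varphi$. We obtain this theorem by applying $X$ to one test function built
from a Green function. The proof needs no inner--outer factorization, and none
of the theorems of Rudin--Frostman, Beurling, and Wintner on which the original
rests. We also treat constant $\psi$, and verify the necessity half of a
conjecture of Deddens.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $A$ and $B$ be bounded operators on a Hilbert space. A bounded operator $X$
is said to \emph{intertwine} $A$ and $B$ if
\[
   XA=BX \quad\text{and}\quad X\neq0,
\]
and the existence of such an $X$ is expressed by writing $A\propto B$. Our
setting is the Hardy space $H^2$ of the open unit disc $\U$. Throughout, $\phi$
and $\psi$ belong to the space $H^\infty$ of bounded analytic functions on
$\U$, and $\tphi$ and $\tpsi$ are the corresponding \emph{analytic Toeplitz
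operators}, that is, the operators of multiplication by $\phi$ and $\psi$ on
$H^2$.

The question of what $\tphi\propto\tpsi$ says about the images of the two
symbols goes back to Deddens, who gave two answers.
\begin{itemize}
\item[{\bf D1}] \cite{Ded1} \emph{If $\tphi\propto\tpsi$, then $\psiu$ lies in
the closure of $\phiu$.}
\item[{\bf D2}] \cite{Ded2} \emph{For univalent $\phi$, the relation
$\tphi\propto\tpsi$ is equivalent to $\psiu\subset\phiu$.}
\end{itemize}
Bourdon and Shapiro \cite{BS} found how much room there is between these two
statements. They call a point \emph{capacitarily isolated} in a set if it has a
neighborhood whose intersection with the set has logarithmic capacity zero.
Their main result \cite[Theorem 3.2]{BS} is the following.
\begin{quote}
\emph{If $\tphi\propto\tpsi$ and $\psi$ is nonconstant, then every point of
$\psiu$ either belongs to $\phiu$ or is capacitarily isolated in
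$\partial\phiu$.}
\end{quote}
From it they deduce that D2 persists for covering maps onto domains bounded by
nondegenerate continua.

The proof in \cite{BS}, the only one we have found in the literature, goes
through the spectral theory of $\tphi^*$. Wintner's theorem on the spectrum
gives D1. Beurling's theorem translates the eigenvalue problem for $\tphi^*$
into a question about the inner factors of the functions $\phi-t$. The
capacity then comes from the Rudin--Frostman theorem \cite{Rud}, according to
which $\phi-t$ has a singular inner factor only for a set of $t$ of capacity
zero.

We replace this whole chain by one elementary inequality. If $X$ intertwines
$\tphi$ and $\tpsi$, and $g$ is the Green function of a domain $\Omega$
containing $\phiu$, then
\begin{equation}\label{main_ineq}
   (1-|a|^2)\,|(X1)(a)|^2\;\le\;2\|X\|^2\,g(\phi(0),\psi(a))
   \qquad\text{whenever }\psi(a)\in\Omega.
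\end{equation}
Since a Green function has infimum zero, the theorem follows at once, in the
global form that $\psiu\setminus\phiu$ has capacity zero. The proof occupies
Section~\ref{capacity}, and Section~\ref{prelim} lists what it needs. No
boundary values or factorizations occur, and no theorem on exceptional sets is
quoted. Positive capacity serves only to guarantee that a Green function exists.

The device of composing a Green function with an analytic map is classical. It
underlies Lindel\"of's principle and its use in value distribution theory (see
Lehto \cite{Leh} and Heins \cite{Hei}). For related work on singular factors
and omitted values, see Fisher \cite{Fis} and Stephenson \cite{Ste}. What we
contribute is the test-function estimate (\ref{main_ineq}), which leads
directly from the operator $X$ to the Green function.

The hypothesis that $\psi$ be nonconstant is not written in
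\cite[Theorem 3.2]{BS}, but it is used in the proof there, which takes $\psiu$
to be open. In Section~\ref{constant} we show that it cannot be dropped from
that theorem, and that it can be dropped from the corollaries about continua.

Section~\ref{further}, which is not needed for the main theorem, contains a
short proof that $\tphi\propto\tpsi$ makes $\overline{\psi(a)}$ an eigenvalue
of $\tphi^*$ for every $a\in\U$. This is the half of a conjecture of Deddens
\cite{Ded1} that is left open in \cite{BS}. The same section recovers the
theorems of \cite{BS} on isometries and on subordination.

\section{Preliminaries}\label{prelim}

We use two facts about the norm of $H^2$. The first is that
$\|f\|\le\|f\|_\infty$. The second is the Cauchy--Schwarz estimate
\begin{equation}\label{growth}
   (1-|a|^2)\,|f(a)|^2\le\|f\|^2\qquad(f\in H^2,\ a\in\U).
\end{equation}

If $X$ intertwines $\tphi$ and $\tpsi$, then
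$X\big((\phi-t)f\big)=(\psi-t)Xf$ for all $t\in\C$ and $f\in H^2$. Taking
$t=\psi(a)$ gives
\begin{equation}\label{vanish}
   (Xb)(a)=0\qquad\text{for every } b\in(\phi-\psi(a))H^2 .
\end{equation}
This is the only use of the intertwining relation in the proof of the main
theorem.

``Capacity'' means logarithmic capacity. We need the following textbook facts;
see \cite[Sections 3.2, 4.4, 5.1, and 5.3]{Ran}.

\begin{itemize}
\item[(C1)] A Borel set has capacity zero if and only if all its compact
subsets do. Points have capacity zero, and so do countable unions of Borel sets
of capacity zero.

\item[(C2)] Contractions do not increase capacity, and intervals have positive
capacity. Hence a compact set $E$ has positive capacity if, for some $t$, the
set $\{|w-t|:w\in E\}$ contains a nondegenerate interval.

\item[(G)] If a compact set $K\subset\C$ has positive capacity, then each
component $\Omega$ of its complement in the Riemann sphere $\sphere$ has a
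\emph{Green function} $g:\Omega\times\Omega\to(0,\infty]$. For finite
$t\in\Omega$, the function $g(\cdot,t)$ is the least positive harmonic function
on $\Omega\setminus\{t\}$ such that $g(w,t)+\log|w-t|$ extends harmonically
across $w=t$. Moreover $g(w,t)=g(t,w)$.
\end{itemize}

Note that $\inf_\Omega g(\cdot,t)=0$, since otherwise we could subtract a small
positive constant from $g(\cdot,t)$, contrary to its minimality.

\section{Capacity and Containment}\label{capacity}

We first prove the inequality announced in the Introduction.

\begin{lemma}\label{green_lemma}
Suppose that $X$ intertwines $\tphi$ and $\tpsi$, and that $\phiu$ lies in a
domain $\Omega\subset\sphere$ with Green function $g$. Then
{\rm(\ref{main_ineq})} holds for every $a\in\U$ with $\psi(a)\in\Omega$.
\end{lemma}

\begin{proof}
Put $t=\psi(a)$. The function $u(w)=g(w,t)+\log|w-t|$ is harmonic on
$\Omega\cap\C$. It is also bounded below, near $t$ by continuity and away from
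$t$ because $g>0$. Choose $F$ analytic on $\U$ with
$\operatorname{Re}F=u\circ\phi$, and set
\[
   b=(\phi-t)e^{-F},\qquad\text{so that}\qquad |b|=e^{-g(\phi,t)}\le1 .
\]
After adding an imaginary constant to $F$ we have $b(0)=e^{-g(\phi(0),t)}$, and
therefore
\[
   \|1-b\|^2=1-2b(0)+\|b\|^2\le 2\big(1-b(0)\big)\le 2g(\phi(0),t).
\]
Since $e^{-F}$ is bounded, (\ref{vanish}) gives $(Xb)(a)=0$. Thus $X1$ and
$X(1-b)$ agree at $a$, and (\ref{growth}) yields
\[
   (1-|a|^2)\,|(X1)(a)|^2\le\|X(1-b)\|^2\le2\|X\|^2g(\phi(0),t).\qedhere
\]
\end{proof}

\begin{theorem}\label{main}
If $\tphi\propto\tpsi$ and $\psi$ is nonconstant, then $\psiu\setminus\phiu$
has capacity zero. In particular, each point of $\psiu$ either belongs to
$\phiu$ or is a capacitarily isolated point of $\partial\phiu$.
\end{theorem}

\begin{proof}
Let $X$ intertwine $\tphi$ and $\tpsi$. Then $Xz^k\ne0$ for some $k\ge0$, and
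on replacing $X$ by $XT_{z^k}$ we may assume that $h=X1$ is not the zero
function. The sets
\[
   W_n=\psi\big(\{a\in\U:(1-|a|^2)|h(a)|^2>1/n\}\big)\qquad(n=1,2,\ldots)
\]
are open, and they cover all of $\psiu$ except possibly the images of the
countably many zeros of $h$. By (C1) it suffices to show that no
$W_n\setminus\phiu$ contains a compact set $K$ of positive capacity.

Suppose one does. The connected set $\phiu$ lies in a component $\Omega$ of
$\sphere\setminus K$. Let $g$ be the Green function of $\Omega$. By symmetry
and Lemma~\ref{green_lemma},
\[
   g(t,\phi(0))\ge\frac{1}{2n\|X\|^2}\qquad(t\in\Omega\cap W_n).
\]
The remaining set $\Omega\setminus W_n$ is compact, because
$\partial\Omega\subset K\subset W_n$, so $g(\cdot,\phi(0))$ has a positive
lower bound there too. This contradicts $\inf_\Omega g(\cdot,\phi(0))=0$, and
the first assertion is proved.

Discs have positive capacity, so it follows that $\phi$ is nonconstant and
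that $\psiu$ lies in the closure of the open set $\phiu$. Hence
$\psiu\cap\partial\phiu=\psiu\setminus\phiu$. Each point of this set has the
neighborhood $\psiu$, which meets $\partial\phiu$ in a set of capacity zero.
\end{proof}

Corollaries 3.3 and 3.5 of \cite{BS} now follow, with no restriction on $\psi$.

\begin{corollary}\label{continua}
Suppose that $\partial\phiu$ is a union of nondegenerate continua. Then
\[
   \tphi\propto\tpsi\implies\psiu\subset\phiu,
\]
and the converse holds if $\phi$ is also a covering map.
\end{corollary}

\begin{proof}
By (C2), no point of a nondegenerate continuum is capacitarily isolated in it.
So Theorem~\ref{main} gives the implication for nonconstant $\psi$. Constant
$\psi$ is covered by Proposition~\ref{const_prop} below.

For the converse we repeat the argument of \cite{Ded2,BS}. Since $\U$ is simply
connected, $\psi$ lifts through the covering: $\psi=\phi\circ\omega$ for an
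analytic self-map $\omega$ of $\U$. The operator $f\mapsto f\circ\omega$ is
bounded on $H^2$ by Littlewood's subordination theorem, and it intertwines
$\tphi$ and $\tpsi$.
\end{proof}

\noindent
{\em Remark.} Capacity zero is the right condition in Theorem~\ref{main}. If
$K\subset\U$ is compact and has capacity zero, then a covering map $\phi$ of
$\U$ onto $\U\setminus K$ is inner, and $\tphi\propto T_z$ by a theorem of
Deddens (see \cite[Section 5]{BS}).

\section{Intertwining with $\psi$ Constant}\label{constant}

When $\psi\equiv t$, the intertwining equation reads $XT_{\phi-t}=0$. Thus
$\tphi\propto\tpsi$ precisely when $(\phi-t)H^2$ fails to be dense in $H^2$.
The next result completes the proof of Corollary~\ref{continua}.

\begin{proposition}\label{const_prop}
If $\partial\phiu$ is a union of nondegenerate continua and $t\notin\phiu$,
then $(\phi-t)H^2$ is dense in $H^2$.
\end{proposition}

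\begin{proof}
If $t\notin\partial\phiu$, then $T_{\phi-t}$ is invertible. Otherwise $t$ lies
on a nondegenerate continuum omitted by $\phi$, so $1/(\phi-t)$ omits a
nondegenerate continuum through $\infty$. Its values therefore lie in a simply
connected proper subdomain of $\C$, and so it is subordinate to a univalent
function. Univalent functions on $\U$ belong to $H^p$ for all $p<1/2$
\cite[Theorem 3.16]{Dur}, and Littlewood's theorem then gives
$1/(\phi-t)\in H^{2/5}$.

Let $v$ be an analytic fifth root of $\phi-t$. Then $v\in H^\infty$ and
$1/v\in H^2$, so $vH^2$ contains the polynomials. Hence $T_v$ has dense range,
and so does $T_v^5=T_{\phi-t}$.
\end{proof}

Capacitary isolation, on the other hand, can fail for constant $\psi$. The
example uses the familiar construction of a set that is thin at a point.

\begin{example}
Let $x_n=2^{-n}$, and define
\[
   u(w)=\log\frac1{|w|}-\sum_{n=1}^\infty
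        2^{-n}\log\left|\frac{1-x_nw}{w-x_n}\right|\qquad(0<|w|<1).
\]
This function is harmonic except at the points $x_n$, where it tends to
$-\infty$. On $(-1,0)$ the series is at most $\sum 2^{-n}(n+1)\log2$, so $u>0$
on some interval $(-\delta,0)$. Let $\Omega$ be the component of $\{u>0\}$
containing that interval. Then $0\in\partial\Omega$, and $\Omega$ omits a disc
about each $x_n$. For large $n$, every circle $|w|=r$ with $r$ close enough to
$x_n$ meets both $\Omega$ and its complement, and so meets $\partial\Omega$. By
(C2), the origin is not capacitarily isolated in $\partial\Omega$.

On $\Omega$ we have $0<u(w)<\log(1/|w|)$, and $u$ tends to $0$ at every point
of $\partial\Omega\setminus\{0\}$. Let $\phi$ be a covering map of $\U$ onto
$\Omega$. The radial limits of a covering map lie on the boundary of its image,
and those of $\phi$ are nonzero almost everywhere. So the positive harmonic
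function $u\circ\phi$ has radial limit $0$ almost everywhere, which means that
$e^{-u\circ\phi}=|S|$ for a nonconstant inner function $S$. Since
$|\phi|\le|S|$, the range of $\tphi$ lies in the proper closed subspace $SH^2$.
Thus $\tphi\propto\tpsi$ for $\psi\equiv0$, although $0$ is neither in $\phiu$
nor capacitarily isolated in $\partial\phiu$.
\end{example}

\section{Eigenvalues and Intertwining Operators}\label{further}

Deddens \cite{Ded1} conjectured that $\tphi\propto\tpsi$ if and only if
$\overline{\psi(a)}$ is an eigenvalue of $\tphi^*$ for all $a\in\U$. Cowen
\cite{Cow} showed that the condition is not sufficient, and its necessity is
proved in \cite{BS} for constant and for inner $\psi$. To get necessity in
general we pass to the first nonvanishing derivative, an idea taken from the
proof of \cite[Theorem 6.1]{BS}. We write $H^2(\mathcal W)$ for the Hardy space
of functions with values in a Hilbert space $\mathcal W$.

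\begin{proposition}\label{eigen}
Let $A$ be a bounded operator on a Hilbert space $\mathcal H$, and let
$X:\mathcal H\to H^2(\mathcal W)$ be a nonzero bounded operator with
$XAf=\psi Xf$ for all $f\in\mathcal H$. Then $\overline{\psi(a)}$ is an
eigenvalue of $A^*$ for every $a\in\U$.
\end{proposition}

\begin{proof}
Let $m\ge0$ be the least integer for which the bounded operator
$\Lambda:f\mapsto(Xf)^{(m)}(a)$ is nonzero. Leibniz's rule gives
$\Lambda A=\psi(a)\Lambda$. So every nonzero vector in the range of $\Lambda^*$
is an eigenvector of $A^*$ for $\overline{\psi(a)}$.
\end{proof}

The case $A=\tphi$, $\mathcal W=\C$ is the necessity of Deddens's condition. By
the Wold decomposition, the case $\psi(z)=z$ is \cite[Theorem 6.1]{BS}: if
$A\propto S$ for a completely nonunitary isometry $S$, then every point of $\U$
is an eigenvalue of $A^*$.

Finally, (\ref{vanish}) shortens the proof of \cite[Theorem 4.2]{BS} by
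removing its discussion of eigenspaces. The continuation argument in the second
paragraph below is that of Bourdon and Shapiro.

\begin{proposition}
Suppose that $\phi$ maps $\phi^{-1}(W)$ univalently onto $W$, where $W$ is an
open set that meets $\psiu$. If $X$ intertwines $\tphi$ and $\tpsi$, then
$\psi=\phi\circ\omega$ for an analytic self-map $\omega$ of $\U$, and
$Xf=(X1)\cdot(f\circ\omega)$ for all $f\in H^2$.
\end{proposition}

\begin{proof}
Put $h=X1$, and define $\omega=\phi^{-1}\circ\psi$ on the nonempty open set
$G=\psi^{-1}(W)$. For $a\in G$, the function $\phi-\psi(a)$ has a simple zero
at $\omega(a)$. It is bounded away from zero outside any small disc $D$ about
$\omega(a)$, because the open set $\phi(D)$ has no preimages outside $D$. Hence
$z^n-\omega(a)^n\in(\phi-\psi(a))H^\infty$, and (\ref{vanish}) shows that
$Xz^n=h\omega^n$ on $G$ for all $n\ge0$.

Since $X\neq0$, it follows that $h\not\equiv0$. So $\omega=(Xz)/h$ extends
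meromorphically to $\U$, and $Xz^n=h\omega^n$ throughout. By (\ref{growth})
these functions are bounded in $n$ at each point, so $|\omega|\le1$ off the
zeros of $h$. Thus $\omega$ is analytic, and it maps $\U$ into $\U$ because
$|\omega|<1$ on $G$. The identity $\phi\circ\omega=\psi$ extends from $G$ to
$\U$, and the formula for $Xf$ extends from polynomials to $H^2$.
\end{proof}

\end{document}
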